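\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Bun}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Equivariant quantum Schubert calculus in twisted sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Mihalcea's equivariant quantum Pieri rule from the Grassmannian $X$ to the orbifolds $[X/\Gamma]$, for every finite group $\Gamma$ of automorphisms. No twisted sector has mixed terms, for $X$ or for any other $G/P$. We then express all three-point invariants of $[X/\Gamma]$ through ordinary quantum Schubert calculus, equivariantly when $\Gamma$ is linear. The sector of an outer automorphism is the quantum cohomology of a flag variety of Langlands dual type.
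\end{abstract}
\maketitle

\section{Introduction}

Let $X=Gr(p,m)$ and let $T$ be the diagonal torus of $GL_m$. The ring $QH^*_T(X)$ is free over $\C[T_1,\dots,T_m][q]$ on the Schubert classes $\sigma_\lambda$. Its structure constants $c_{\lambda,\mu}^{\nu,d}$ are the equivariant quantum Littlewood-Richardson (EQLR) coefficients. Mihalcea \cite{Mi1} proved that
\begin{equation}\label{old}
\sigma_\Box\circ\sigma_\lambda=\sum_{\mu\to\lambda}\sigma_\mu+c_\lambda\sigma_\lambda+q\,\sigma_{\lambda^-}.
\end{equation}
No term is \emph{mixed}, that is, none involves both $q$ and the $T_i$.

This ring counts single-valued maps $\PP^1\to X$. When a finite group $\Gamma$ acts on $X$ there are also many-valued maps with monodromy in $\Gamma$, and these are counted by the Gromov-Witten theory of $[X/\Gamma]$ (\cite{CR,AGV}). Each $\gamma\in\Gamma$ contributes a \emph{twisted sector}, the cohomology of the fixed locus $X^\gamma$. The product of the sectors of $\gamma$ and $\gamma'$ lies in that of $\gamma\gamma'$, and it involves fractional powers of $q$. Formula \eqref{old} describes the sector $\gamma=1$.

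We first prove the Pieri rule in every sector. We then go on to the whole multiplication table.

\medskip
\noindent\textbf{Conventions:} Cohomology has complex coefficients and complex grading. Arbitrary rational powers of $q$ are allowed.

\medskip
\noindent\textbf{Notations:} A partition $\lambda$ in the $p\times(m-p)$ rectangle corresponds to the set $I(\lambda)=\{m-p+j-\lambda_j\}_{j\leqslant p}$, and to the coordinate subspace indexed by this set. Put $c_\lambda=\sum_{j\in I(\lambda)}T_j-\sum_{j>m-p}T_j$. Here $T_j=-\varepsilon_j$, where $\varepsilon_j$ is the $j$-th weight of $\C^m$. As in \cite{Mi1}, $\mu\to\lambda$ means that $\mu$ is $\lambda$ with one more box. The set $I(\lambda^-)$ arises from $I(\lambda)$ by replacing $1$ with $m$. A strict partition $\xi$ has $\ell(\xi)$ parts, and $\xi^-$ arises from it by deleting the parts $p$ and $p-1$. A term whose index does not exist is zero. The tautological subbundle is $\cU$.

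\subsection{Statement of the results}

An automorphism of $X$ is either linear, or else $m=2p\geqslant4$ and it is the product of a linear one with the symplectic duality $\tau:V\mapsto V^\perp$. Up to conjugacy, those of finite order are given by rational diagonal matrices $a$ as follows:
\begin{align*}
\text{(L)}\quad&\gamma=\exp(2\pi ia),&&a_1\geqslant\dots\geqslant a_m\geqslant a_1-1;\\
\text{(D)}\quad&\gamma=\exp(2\pi ia)\,\tau,&&a_{m+1-j}=-a_j,\quad a_1\geqslant\dots\geqslant a_p\geqslant0,\quad a_1+a_2\leqslant\tfrac12.
\end{align*}
The components of $X^\gamma$ are flag varieties. Their equivariant Schubert classes $\sigma^\gamma_\lambda$ (\S2.2) are indexed by all $\lambda$ in case (L), and by the self-conjugate $\lambda$ in case (D). In case (D) we use the torus of $Sp_{2p}$, so that $T_{m+1-j}=-T_j$. We then label $\lambda$ by the strict partition $\xi=\{p+1-j: j\in I(\lambda),\ j\leqslant p\}$. Put $A(\lambda)=\sum_{j\in I(\lambda)}a_j$.

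\begin{thm}[Twisted equivariant quantum Pieri rule]\label{pieri}
In case \textup{(L)},
\[
\sigma_\Box\circ\sigma^\gamma_\lambda=\sum_{\mu\to\lambda}q^{A(\mu)-A(\lambda)}\sigma^\gamma_\mu+c_\lambda\sigma^\gamma_\lambda+q^{1-a_1+a_m}\sigma^\gamma_{\lambda^-}.
\]
In case \textup{(D)}, with $\eta$ running over strict partitions with parts at most $p$,
\[
\sigma_\Box\circ\sigma^\gamma_\xi=\sum_{\eta\to\xi}2^{1+\ell(\xi)-\ell(\eta)}q^{A(\eta)-A(\xi)}\sigma^\gamma_\eta+c_\xi\sigma^\gamma_\xi+2q^{1-2a_1-2a_2}\sigma^\gamma_{\xi^-}.
\]
\end{thm}

Case (L) with $a=0$ is \eqref{old}. Proposition \ref{chev} gives the rule for every $G/P$. The way the rule depends on $a$ is explained by the next statement, whose general form is in \S4.

\begin{mainlemma}
In case \textup{(L)}, for all $\lambda$ and $\mu$,
\[
\sigma_\mu\circ\sigma^\gamma_\lambda=\sum_{\nu,d}c^{\nu,d}_{\lambda,\mu}\,q^{d+A(\nu)-A(\lambda)}\sigma^\gamma_\nu .
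\]
\end{mainlemma}

Products of two twisted sectors are harder, because the moduli spaces are then obstructed. Let $\Gamma\subset GL_m$ be any finite group. Let $Z\subset GL_m$ be a torus commuting with it, with weight spaces $V_\chi\subset\C^m$. For $\gamma\in\Gamma$, choose a common eigenbasis of $\gamma$ and $Z$ in which $\gamma=\exp(2\pi ia)$ with $1>a_1\geqslant\dots\geqslant a_m\geqslant0$. Let $F^\gamma$ be the flag of this basis. Put
\[
\age_\chi(\gamma)=\operatorname{tr}(a|V_\chi),\qquad Y_\gamma=q^{A(\emptyset)}\sigma^\gamma_\emptyset,\qquad y_\chi=c_p(\cU^*\otimes\chi)\in H^*_Z(X).
\]

\begin{thm}\label{ring}
We have $\sigma_\lambda(F^\gamma)\circ Y_\gamma=q^{A(\lambda)}\sigma^\gamma_\lambda$, so each sector is free of rank one over $QH^*_Z(X)$. For $\kappa,\kappa'\in QH_Z^*(X)$,
\[
(\kappa\circ Y_\gamma)\circ(\kappa'\circ Y_{\gamma'})=\Bigl(\kappa\circ\kappa'\circ\prod_\chi y_\chi^{\,\age_\chi(\gamma)+\age_\chi(\gamma')-\age_\chi(\gamma\gamma')}\Bigr)\circ Y_{\gamma\gamma'},
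\]
where all powers and products are quantum ones.
\end{thm}

The exponents are nonnegative integers, since age is subadditive \cite{FG}.

In case (D), the locus $X^\tau$ is the Lagrangian Grassmannian. Its sector is nevertheless governed by an orthogonal Grassmannian. More generally, let $X=G/P$ with $G$ simple and simply connected. Let $\tau\neq1$ be a diagram automorphism preserving $P$, and let $S$ be a maximal torus of $G^\tau$.

\begin{thm}\label{twine}
There is a flag variety $X'$, of a group whose root system is dual to that of $G^\tau$, with the following property. An explicit positive rescaling $\iota$ of $q$ and of the Schubert classes identifies the sector of $\tau$ with $QH^*_S(X')$, and
\[
\iota(\kappa\circ\eta)=\varphi(\kappa)\circ\iota(\eta)
\]
for a ring homomorphism $\varphi:QH^*_S(X)\to QH^*_S(X')$. For $X=Gr(p,2p)$ one can take $X'=OG(p,2p+1)$ and
\[
\iota(q^d\sigma^\tau_\xi)=2^{\ell(\xi)}(4q)^d\sigma'_\xi,\qquad\varphi(c_j(\cU))=c_j(\cU),\qquad\varphi(q)=4q .
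\]
\end{thm}

Finally, let $\gamma_1\gamma_2\gamma_3=1$ in a finite subgroup of the extension of $G$ by diagram automorphisms preserving $P$. Write $\gamma_j\in G\tau_j$, and put $\hat\sigma^\gamma_u=q^{A(u)}\sigma^\gamma_u$ (see \S2.2).

\begin{thm}\label{all}
The non-equivariant three-point series satisfy
\[
\langle\hat\sigma^{\gamma_1}_{u_1},\hat\sigma^{\gamma_2}_{u_2},\hat\sigma^{\gamma_3}_{u_3}\rangle=\langle\sigma^{\tau_1}_{u_1},\sigma^{\tau_2}_{u_2},\sigma^{\tau_3}_{u_3}\rangle .
\]
\end{thm}

Outside type $D_4$ some $\tau_j$ is trivial. The right side is then an ordinary invariant of $X$, or is given by Theorem \ref{twine}. This covers every finite group of automorphisms of every Grassmannian.

\begin{corollary}
For a finite subgroup $\Gamma\subset G$, the orbifold quantum cohomology ring of $[X/\Gamma]$ is the tensor product of $QH^*(X)$ with the center of $\C[\Gamma]$.
\end{corollary}

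\noindent\textit{Remark:} Formula \eqref{old} has been extended to all $G/P$ \cite{Mi2}, to all special classes \cite{HL}, to a puzzle rule for all EQLR coefficients \cite{Bu}, and to quantum $K$-theory \cite{BCMP,FGLX,NNS}. These results concern the sector $\gamma=1$. For abelian $\Gamma\subset T$, the degree zero product of twisted sectors is computed in \cite{GHK}, and the case $p=1$ belongs to the theory of toric stacks \cite{CCIT}. We know of no earlier Schubert calculus for twisted sectors in positive degree.

Several ideas below are borrowed. The transversality argument in \S4 is that of \cite{FW,Mi2}. The passage between orbifold and parabolic bundles is classical (see \cite{TW,BS}). It was tied to quantum Schubert calculus in the solution of the multiplicative eigenvalue problem \cite{AW,Be1,TW}, and Belkale \cite{Be2} used modifications of bundles to compare ordinary invariants. The $y_\chi$ are Seidel elements \cite{Se}. Floer theory suggests that the sector of a linear $\gamma$ should be abstractly isomorphic to $QH^*(X)$. Theorem \ref{twine} is an analogue of Jantzen's twining character formula \cite{Ja}.

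\section{Preliminaries}

From now on $G$ is either $GL_m$ or simple and simply connected, $T\subset B\subset P$, and $X=G/P$. Let $\Delta$ be a group of pinned diagram automorphisms preserving $P$, trivial if $G=GL_m$. Put $\hat G=G\rtimes\Delta$.

A \emph{degree} is an additive $\Q$-valued function $d$ on $\hat G$-linearized line bundles on $X$. For a Grassmannian we record only its value on $\det\cU^*$.

\subsection{Affine roots}
We refer to \cite[Ch.~8]{Ka} and \cite{St} for this material. Fix $\tau\in\Delta$. Let $S$ be the identity component of $T^\tau$, with Lie algebra $\s$. Its centralizer in $G$ is $T$, so $X^S$ is finite. For $a\in\s_\Q$ put $\gamma=\exp(2\pi ia)\tau$. The group $G^\gamma$ is connected and reductive, with maximal torus $S$.

For a weight $\alpha$ of $S$ and $k\in\Q$, put
\[
\g_{\alpha,k}=\{e\in\g_\alpha:\gamma e=\exp(2\pi ik)\,e\}.
\]
If this space and $\alpha$ are both nonzero, then $(\alpha,k)$ is an \emph{affine root} of $\gamma$. The shift $(\alpha,k)\mapsto(\alpha,k+\alpha(a))$ takes the affine roots of $\tau$ bijectively to those of $\gamma$.

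The \emph{wall} of an affine root of $\tau$ is the hyperplane $\alpha+k=0$. By taking $a$ on the wall, we see that its root space is a root space of a reductive group, hence a line. We also see that the wall determines the affine root up to sign.

An affine root of $\tau$ is \emph{positive} if $k>0$, or if $k=0$ and $\alpha$ is a root of $B^\tau$. The \emph{alcove} is the set of $a$ with $\alpha(a)+k\geqslant0$ for all positive $(\alpha,k)$. Every element of finite order in $G\tau$ is $G$-conjugate into $S\tau$, and reflecting $a$ in a wall replaces $\gamma$ by a conjugate. So we always take $a$ in the alcove and regard it as part of the data. Other elements are handled by conjugation.

The positive affine roots of $\gamma$ are defined as the shifts of those of $\tau$. They include all those with $k>0$ and none with $k<0$. Those with $k=0$ define a Borel subgroup $B_\gamma\subset G^\gamma$, with opposite $B_\gamma^-$.

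\subsection{Schubert classes of a sector}
The Lie algebra $\g^\gamma$ surjects onto every tangent space of $X^\gamma$. Hence each component of $X^\gamma$ is a flag variety of $G^\gamma$. The $S$-fixed points $u$ of $X^\gamma$ are those of $X^\tau$.

Let $\sigma^\gamma_u\in H^*_S(X^\gamma)$ be the class of $\overline{B_\gamma u}$. The classes of the varieties $\overline{B^-_\gamma u}$ form the dual basis. Put
\[
\deg u=\operatorname{codim}(B_\gamma u)+\age_u(\gamma).
\]
The codimension is taken in the component containing $u$. The age is the sum of the exponents, taken in $[0,1)$, of $\gamma$ on $T_uX$.

Write $L_u$ for the weight of a linearized line bundle $L$ at $u$. Let $A(u)$ be the degree $L\mapsto-L_u(a)$. For Grassmannians this agrees with \S1.1.

\subsection{Arcs}
Let $\gamma^N=1$ and $w=z^{1/N}$. A \emph{$\gamma$-arc} in $X$ or in $G$ is a formal arc $f(w)$ with $f(e^{2\pi i/N}w)=\gamma\cdot f(w)$. Here $\gamma$ acts on $G$ by conjugation. We view $f$ as a many-valued function of $z$, and we write $z^a=\exp(a\log z)$. Let $\cI_\gamma$ be the group of $\gamma$-arcs $h$ in $G$ with $h(0)\in B_\gamma$.

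\begin{lemma}\label{local}
We have $z^a\cI_\tau z^{-a}=\cI_\gamma$. The map $g\mapsto f=z^ag$ is a bijection from $\tau$-arcs to $\gamma$-arcs in $X$. We have $g(0)\in B_\tau u$ if and only if $f(0)\in B_\gamma u$. In that case $z^a$ takes a generator of $g^*L$ to $z^{L_u(a)}$ times a generator of $f^*L$.
\end{lemma}

\begin{proof}
The group $\cI_\gamma$ is $S\ltimes\exp\mathfrak n_\gamma$. Here $\mathfrak n_\gamma$ is the product of the spaces $z^k\g_{\alpha,k}$ for which $(\alpha,k)$ is positive, or $\alpha=0$ and $k>0$. Conjugation by $z^a$ performs the shift of \S2.1, and this proves the first claim. The map $g\mapsto z^ag$ is a bijection because $X$ is proper.

Let $U$ be the unipotent radical of the parabolic subgroup containing $T$ and opposite to the stabilizer of $u$. It is $\gamma$-stable, and it maps isomorphically onto a neighborhood of $u$. So a $\gamma$-arc through $u$ lifts to a $\gamma$-arc in $U$ through $1$. The $\gamma$-arcs with $f(0)\in B_\gamma u$ therefore form the orbit $\cI_\gamma u$.

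If $g=hu$ with $h\in\cI_\tau$, then $f=h'u$ with $h'=z^ahz^{-a}\in\cI_\gamma$. For a vector $l$ in the fiber of $L$ at $u$, we have $z^ahl=z^{L_u(a)}h'l$. The remaining claims follow.
\end{proof}

The same proof works over any field containing $\C$.

\section{Equivariant quantum cohomology of twisted sectors}

Let $\gamma_1,\dots,\gamma_n\in\hat G$ have finite orders $N_j$, with $n\geqslant3$. Let $\cC$ be $\PP^1$ with marked orbifold points $x_j$ of orders $N_j$. A $\hat G$-bundle $E$ on $\cC$ has \emph{type} $(\gamma_j)$ if, for each $j$, it has a trivialization near $x_j$ in which the standard generator of the isotropy group acts by $\gamma_j$. Formal sections of $X_E=E\times^{\hat G}X$ at $x_j$ are then $\gamma_j$-arcs.

A \emph{stable section} is an $n$-pointed twisted stable map $f:C\to X_E$ of genus zero, such that $C\to\cC$ has degree one and takes the $j$-th marking to $x_j$. We call it \emph{honest} if $C=\cC$. Its degree is $L\mapsto\deg f^*L_E$.

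Stable sections of degree $d$ form a proper Deligne-Mumford stack $\Sec_d(E)$, with evaluation maps $\ev_j$ to $X^{\gamma_j}$. The stack $\mathfrak M$ of curves $C\to\cC$ is smooth, and the nodal curves form a divisor in it. Relative to $\mathfrak M$, the stack $\Sec_d(E)$ has the perfect obstruction theory $H^\bullet(C,f^*T^{\rm vert})$ (see \cite{AV,AGV,Ol}). Put
\[
\langle\kappa_1,\dots,\kappa_n\rangle_E=\sum_dq^d\int_{[\Sec_d(E)]^{\rm vir}}\prod_j\ev_j^*\kappa_j .
\]
This is defined equivariantly for any torus acting on $E$. If all $\gamma_j=1$ and $E$ is trivial, it equals $\int_X\kappa_1\circ\dots\circ\kappa_n$ by the splitting axiom.

Now let $\Gamma\subset\hat G$ be finite. The stack of three-pointed genus zero twisted stable maps to $B\Gamma$ is $[\{\gamma_1\gamma_2\gamma_3=1\}/\Gamma]$. The corresponding stack for $[X/\Gamma]$ maps to it. The fiber over a triple is $\Sec_d(E)$, where $E$ is the flat bundle with that monodromy. For this $E$ we drop the subscript, and we define the product by
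\[
\int_{X^{\gamma_3}}(\kappa_1\circ\kappa_2)\,\kappa_3=\langle\kappa_1,\kappa_2,\kappa_3\rangle .
\]
The $\Gamma$-invariant part of the sum of all sectors is the orbifold quantum cohomology ring of $[X/\Gamma]$. It is associative \cite{CR,AGV}.

\section{Proof of the Main Lemma}

Consider the triple $(1,\gamma,\gamma^{-1})$, placed at $z=1,0,\infty$. An honest section is a map $f$ from the $w$-line to $X$ with $f(e^{2\pi i/N}w)=\gamma f(w)$. Its degree is $1/N$ times the usual degree of this map.

Let $R^\gamma_d(u,v)$ be the variety of honest sections of degree $d$ with $f(0)\in B_\gamma u$ and $f(\infty)\in B^-_\gamma v$. Let $\ev(f)=f(1)$.

For a morphism $\pi$ from a reduced space $R$, not necessarily proper, we define a cycle $\pi_*[R]$ as follows. A component of $R$ on which $\pi$ is generically finite contributes its degree times the closure of its image. The other components contribute zero.

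\begin{lemma}\label{trans}
The variety $R=R^\gamma_d(u,v)$ is empty or of pure dimension $\deg v-\deg u+d(-K_X)$. For $\kappa\in H^*_S(X)$, the coefficient of $q^d\sigma^\gamma_v$ in $\kappa\circ\sigma^\gamma_u$ is the equivariant integral of $\kappa$ over $\ev_*[R]$.
\end{lemma}

\begin{proof}
The cyclic cover of the domain of a stable section has genus zero, and $TX$ is globally generated. So there are no obstructions. Thus $\Sec_d$ is smooth, and the honest sections are dense in it. By orbifold Riemann-Roch, the part evaluating into the components of $u$ and $v$ has dimension
\[
\dim X+d(-K_X)-\age_u(\gamma)-\age_v(\gamma^{-1}).
\]

Apply Kleiman's theorem to the evaluation map to $X^\gamma\times X^\gamma$, and to its restriction to the nodal locus. For general translates of the two Schubert varieties, the preimage is reduced and of the expected dimension. Honest sections through the open cells are dense in it.

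Two general Borel subgroups are opposite, and $G^\gamma$ acts on $\Sec_d$. The same conclusions therefore hold for $\overline{B_\gamma u}\times\overline{B^-_\gamma v}$. Its preimage is $\overline R$, which gives the formula for the coefficient. The dimension follows because $\age_v(\gamma)+\age_v(\gamma^{-1})$ is the codimension of $X^\gamma$ at $v$.
\end{proof}

The Main Lemma is the case $G=GL_m$ of the following statement.

\begin{lemma}\label{shift}
The linear map $\sigma^\tau_u\mapsto\hat\sigma^\gamma_u=q^{A(u)}\sigma^\gamma_u$ commutes with multiplication by every $\kappa\in H^*_S(X)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} at $0$, and its analogue for negative affine roots at $\infty$. They show that $g\mapsto z^ag$ is a bijection
\[
R^\tau_d(u,v)\longrightarrow R^\gamma_{d+A(v)-A(u)}(u,v)
\]
on points with values in any field. So it is birational on each component. It does not change the value at $z=1$, and hence the two cycles $\ev_*[R]$ agree.
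\end{proof}

\section{Equivariant quantum Pieri rule}

Suppose that $\g_{\alpha,k}$ does not annihilate the point $u$. The closure of $\exp(\g_{\alpha,k})u$ is then a smooth rational curve $C_{\alpha,k}$. It joins $u$ to $v=s_\alpha u$, and
\begin{equation}\label{loc}
L_u-L_v=(L\cdot C_{\alpha,k})\,\alpha .
\end{equation}
We call $(\alpha,k)$ \emph{admissible} at $u$ if in addition it is positive and
\[
\deg v+k\,(-K_X\cdot C_{\alpha,k})=\deg u+1 .
\]

\begin{prop}\label{chev}
For every $X=G/P$, every $\gamma$ and every $L$,
\[
c_1(L)\circ\sigma^\gamma_u=L_u\,\sigma^\gamma_u+\sum_{(\alpha,k)\ \mathrm{admissible}}(L\cdot C_{\alpha,k})\;q^{k[C_{\alpha,k}]}\,\sigma^\gamma_{s_\alpha u}.
\]
In particular there are no mixed terms.
\end{prop}

\begin{proof}
By Lemma \ref{trans}, only varieties $R$ of dimension $0$ or $1$ contribute. A section fixed by $S$ is constant, since $X^S$ is finite. It can occur only if $d=0$ and $v=u$, and then $R$ is a point. This gives the first term, and it is the only case with $\dim R=0$.

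Let $\dim R=1$. As $R$ has no $S$-fixed point, each component is a single orbit $S\cdot f$. Rescaling $w$ preserves this orbit and commutes with $S$. Hence $f(z)=z^bx$ for some $b\in\s_\Q$, where $x=f(1)$.

The monodromy condition says that $x$ is fixed by $\gamma'=\exp(-2\pi ib)\gamma$. So $S\cdot x$ is a one-dimensional torus orbit in a flag variety of $G^{\gamma'}$. It follows that $x=\exp(e)u'$, where $u'$ is an $S$-fixed point and $e$ is a root vector of $G^{\gamma'}$, say of weight $\alpha$. With $k=\alpha(b)$ we get
\[
f(z)=\exp(z^ke)\,u',\qquad e\in\g_{\alpha,k}.
\]

Describing the same map from the other end of the curve replaces $(\alpha,k)$ by $(-\alpha,-k)$. So we may take $(\alpha,k)$ positive. Then $f(0)\in B_\gamma u'$ and $f(\infty)\in B^-_\gamma s_\alpha u'$. Thus $u'=u$, $v=s_\alpha u$ and $d=k[C_{\alpha,k}]$. The equation $\dim R=1$ is exactly admissibility.

Conversely, the admissible roots give distinct components in this way. Each is mapped birationally onto $C_{\alpha,k}$ by $\ev$, and so it contributes $L\cdot C_{\alpha,k}$.
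\end{proof}

\begin{proof}[Proof of Theorem \ref{pieri}]
Take $L=\det\cU^*$, so that $\sigma_\Box=c_1(L)-\sum_{j>m-p}T_j$. By Lemma \ref{shift} we may assume $a=0$.

(L) The affine roots are $(\varepsilon_i-\varepsilon_j,k)$ with $k\in\Z$, which gives the alcove in (L). The curve of such a root is a line, and it replaces $j$ by $i$ in $I(\lambda)$. Admissibility reads $j-i+mk=1$. The solutions are $k=0$, $j=i+1$, and $k=1$, $(i,j)=(m,1)$.

(D) Here $\mathfrak{sl}_{2p}$ is the sum of $\mathfrak{sp}_{2p}$ and the primitive part of $\bigwedge^2\C^{2p}$. So the affine roots are $(\pm2\varepsilon_i,k)$ with $k\in\Z$, and $(\pm\varepsilon_i\pm\varepsilon_j,k)$ with $i\ne j$ and $k\in\frac12\Z$. This gives the alcove in (D).

By \eqref{loc}, a root of the first kind gives a line, which inserts or deletes one part of $\xi$. A root of the second kind gives a conic, which does this for two parts. The age is constant on $X^\tau$, so admissibility reads
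\[
|\xi|-|\eta|=2pk\deg C_{\alpha,k}-1 .
\]
For $k=0$, either a line creates a part $1$, or a conic increases one part by one. For $k>0$ the right side is at least $2p-1$, and the left side is at most $p+(p-1)$. Since $p\geqslant2$, this forces a conic with $k=\frac12$ and $\eta=\xi^-$. It contributes $2q\,\sigma^\tau_{\xi^-}$.
\end{proof}

\section{Two formulae}

For three nontrivial monodromies the cover of $\cC$ may have positive genus, and $\Sec_d(E)$ may be obstructed. We remove the obstructions by letting $E$ vary.

Fix a type $(\gamma_j)$ and the $\Delta$-cover $E/G$. The trivializations of the fiber of $E$ at $x_j$ compatible with these data form a $G^{\gamma_j}$-torsor. A \emph{flag} at $x_j$ is a reduction of this torsor to $B_{\gamma_j}$. Flagged bundles form a smooth algebraic stack $\Bun_\gamma$. We compute on open substacks of finite type.

Let $\mathbf R=\mathbf R_d(u_1,\dots,u_n)$ be the stack of flagged bundles together with an honest section of degree $d$ whose value at each $x_j$ lies in the cell $B_{\gamma_j}u_j$. Let $\pi:\mathbf R\to\Bun_\gamma$ be the projection.

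\begin{prop}\label{univ}
Let a torus $Z$ act on a flagged bundle $E$. The coefficient of $q^d$ in $\langle\sigma^{\gamma_1}_{u_1},\dots,\sigma^{\gamma_n}_{u_n}\rangle_E$ is the pull-back of the class of $\pi_*[\mathbf R]$ along $BZ\to\Bun_\gamma$.
\end{prop}

\begin{proof}
Let $\mathbf S\to\Bun_\gamma$ be the universal space of stable sections of degree $d$. This morphism is proper. The map $\operatorname{ad}E\to f^*T^{\rm vert}$ is onto, and $C\to\cC$ contracts only rational trees. Hence
\[
H^1(\cC,\operatorname{ad}E)=H^1(C,\operatorname{ad}E)\longrightarrow H^1(C,f^*T^{\rm vert})
\]
is onto. Every obstruction is therefore cancelled by a deformation of $E$. So $\mathbf S$ is smooth over $\mathfrak M$, and its virtual class is its fundamental class. The same holds for the analogous stack $\mathbf S^0$ without flags.

The stack $\prod[X^{\gamma_j}/G^{\gamma_j}]$ is a finite union of classifying stacks, so $\mathbf S^0\to\mathfrak M\times\prod[X^{\gamma_j}/G^{\gamma_j}]$ is smooth. Its base change
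\[
\mathbf S\longrightarrow\mathfrak M\times\prod_j[X^{\gamma_j}/B_{\gamma_j}]
\]
is then smooth too. The preimage of the product of the Schubert varieties is thus reduced, and $\mathbf R$ is dense in it. Hence $\prod\ev_j^*\sigma^{\gamma_j}_{u_j}$ pushes forward to $\pi_*[\mathbf R]$.

The virtual class of $\Sec_d(E)$ is the refined pull-back of $[\mathbf S]$ by \cite[\S7]{BF}. Refined pull-back commutes with proper push-forward, and the proposition follows.
\end{proof}

We note two consequences.
\begin{enumerate}
\item[(i)] The invariants are constant in connected families of flagged bundles with $Z$-action.
\item[(ii)] They do not change if we add an ordinary marked point with insertion $1$. Indeed, the new $\mathbf R$ is dense in the pull-back of the old one along the smooth map that forgets the new flag.
\end{enumerate}

A flagged bundle is the same as a bundle on the punctured curve together with an $\cI_{\gamma_j}$-orbit of trivializations on each punctured formal disc. Compose these trivializations with $z^{-a}$, where $a$ is the alcove point of $\gamma_j$. By Lemma \ref{local} this defines an isomorphism
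\[
\Bun_\gamma\longrightarrow\Bun_\tau,\qquad E\mapsto E^\flat,
\]
which leaves the bundle unchanged away from the marked points.

\begin{prop}\label{flat}
Equivariantly for any torus acting on the flagged bundle $E$,
\[
\langle\hat\sigma^{\gamma_1}_{u_1},\dots,\hat\sigma^{\gamma_n}_{u_n}\rangle_E=\langle\sigma^{\tau_1}_{u_1},\dots,\sigma^{\tau_n}_{u_n}\rangle_{E^\flat}.
\]
\end{prop}

\begin{proof}
Since $X$ is proper, the honest sections of both $X_E$ and $X_{E^\flat}$ are the sections over the punctured curve. By Lemma \ref{local} the cell conditions correspond, and degree $d$ for $E$ becomes degree $d+\sum A(u_j)$ for $E^\flat$. This holds over any field. So the two cycles $\pi_*[\mathbf R]$ coincide, and Proposition \ref{univ} applies.
\end{proof}

\section{Computation of the twisted EQLR coefficients}

\begin{proof}[Proof of Theorem \ref{ring}]
The first claim is Lemma \ref{shift}. For the second, let $\gamma_1\gamma_2\gamma_3=1$ and put $b_\chi=\sum_j\age_\chi(\gamma_j)$. We show that
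\begin{equation}\label{three}
\langle\kappa_1\circ Y_{\gamma_1},\kappa_2\circ Y_{\gamma_2},\kappa_3\circ Y_{\gamma_3}\rangle=\int_X\kappa_1\circ\kappa_2\circ\kappa_3\circ\prod_\chi y_\chi^{b_\chi}.
\end{equation}
By linearity we may take $\kappa_j=\sigma_{\lambda_j}(F^{\gamma_j})$.

\emph{Step 1: Remove the orbifold points.} Let $E$ be the flat vector bundle with the given monodromy. By Proposition \ref{flat}, the left side of \eqref{three} is $\langle\sigma_{\lambda_1},\sigma_{\lambda_2},\sigma_{\lambda_3}\rangle_{E^\flat}$. The summand of $E$ of weight $\chi$ has degree zero. So the corresponding summand of $E^\flat$ has degree $-b_\chi$.

\emph{Step 2: Treat the right side in the same way.} Let $E_0=\PP^1\times\C^m$, with the flags $F^{\gamma_j}$ at the three points. For each $\chi$ add $b_\chi$ further marked points. At each of them choose a $Z$-eigenbasis whose first vector lies in $V_\chi$, and take $\gamma=1$ with the alcove point $a=(1,0,\dots,0)$.

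At such a point $A(\emptyset)=0$. The limit as $z\to0$ of $z^aV$, for general $V$, is a general $p$-plane in the span of the last $m-1$ basis vectors. So $\hat\sigma^\gamma_\emptyset=y_\chi$ by Lemma \ref{local}. By Proposition \ref{flat} and (ii), the right side of \eqref{three} is $\langle\sigma_{\lambda_1},\sigma_{\lambda_2},\sigma_{\lambda_3}\rangle_{E_0^\flat}$.

\emph{Step 3: Deform.} The weight summands of $E^\flat$ and $E_0^\flat$ have the same ranks and degrees. At each of the three points, the weights occur in the same order in the two flags. Flagged vector bundles of given rank and degree on $\PP^1$ form a connected stack. So (i) proves \eqref{three}.

Now compare \eqref{three} for the triples $(\gamma,\gamma',(\gamma\gamma')^{-1})$ and $(1,\gamma\gamma',(\gamma\gamma')^{-1})$. It shows that the two sides of the product formula pair equally with every class in the sector of $(\gamma\gamma')^{-1}$.
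\end{proof}

\begin{proof}[Proof of Theorem \ref{twine}]
Take $\Delta=\langle\tau\rangle$ and fix an ample $L$. The Weyl group $W^\tau$ of $G^\tau$ is transitive on the fixed points $u$. So $X^\tau$ is connected and the age is constant.

\emph{Step 1: The variety $X'$.} The reflections in the walls generate an affine Weyl group $W_{\rm aff}$, and every wall is parallel to one through $0$. So there is a unique reduced root system $\Phi'$ on $\s$ for which the walls are $\alpha'+n=0$, with $\alpha'\in\Phi'$ and $n\in\Z$ \cite[VI.2.5]{Bo}. It is of type dual to $G^\tau$, by the list in \cite[Ch.~8]{Ka}. Each affine root of $\tau$ is uniquely of the form
\[
\beta=c(\beta)\,(\alpha',n),\qquad c(\beta)>0,
\]
and the function $c$ is $W_{\rm aff}$-invariant.

Let $X'$ be the flag variety of type $\Phi'$ with the same $W^\tau$-set of fixed points as $X^\tau$. We match rational line bundles, and hence degrees, by their weights at these points. The affine roots moving $u$ form the same set on both sides, namely $\Psi_u=\{(\alpha,k):(L_u,\alpha)>0\}$. If $\beta=(\alpha,k)\in\Psi_u$ has curves $C\subset X$ and $C'\subset X'$, then \eqref{loc} gives
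\begin{equation}\label{scale}
L\cdot C'=c(\beta)\,(L\cdot C),\qquad n[C']=k[C]=:d .
\end{equation}

The canonical classes match as well. An eigenvector of $\tau$ in $T_uX$ of weight $c\alpha'$ gives a family of parallel walls of density $c$. The walls in the direction $\alpha'$ have total density $1$. So the weights of $T_uX$ that are positive multiples of $\alpha'$ add up to $\alpha'$. It follows that the admissible roots for $(X,\tau)$ and for $(X',1)$ are the same.

\emph{Step 2: The rescaling.} Let $\omega$ be a real $W_{\rm aff}$-invariant function on affine roots. Let $\ell_\omega(u)$ be its sum over the negative roots $(\alpha,0)\in\Psi_u$. Let $\bar\omega(\alpha')$ be its mean over the affine roots in the direction $\alpha'$. Let $K_\omega$ be the real line bundle whose weight at $u$ is $\sum\bar\omega(\alpha')\alpha'$, summed over the weights of $T_uX'$. For a positive $\beta\in\Psi_u$ leading to $v$, we claim that
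\begin{equation}\label{index}
\sum_{\delta\in\Psi_u}\omega(\delta)\bigl([\delta>0]-[s_\beta\delta>0]\bigr)=\ell_\omega(v)-\ell_\omega(u)+d(K_\omega),
\end{equation}
where brackets denote truth values.

To see this, let $\delta$ be a multiple of $(\alpha'',j)$, and write $[\delta>0]=[j\geqslant0]-[j=0,\ \alpha''<0]$. Since $s_\beta\Psi_u=\Psi_v$, the second brackets contribute $\ell_\omega(v)-\ell_\omega(u)$. The reflection $s_\beta$ lowers $j$ by $n\langle\alpha'',\alpha'^\vee\rangle$, and $\omega$ is invariant under this translation of $j$. So the first brackets contribute $\sum_{\alpha''}\bar\omega(\alpha'')\,n\langle\alpha'',\alpha'^\vee\rangle=d(K_\omega)$.

The left side of \eqref{index} also equals $\sum\omega(\delta)\operatorname{sign}(L_u,\delta)$, summed over all $\delta>0$ with $s_\beta\delta<0$. The involution $\delta\mapsto-s_\beta\delta$ of this set preserves $\omega$ and fixes only $\beta$. The two members of any other orbit add up to a positive multiple of $\beta$, so their signs have nonnegative sum.

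If $\beta$ is admissible, then \eqref{index} equals $1$ for $\omega=1$. In that case the two signs cancel in every orbit, and \eqref{index} equals $\omega(\beta)$ for every $\omega$. Take $\omega=\log c$ and define
\[
\iota(q^d\sigma^\tau_u)=\exp\bigl(\ell_\omega(u)+d(K_\omega)\bigr)\,q^d\sigma'_u .
\]
By \eqref{scale}, \eqref{index} and Proposition \ref{chev}, the map $\iota$ commutes with multiplication by $c_1(L)$.

\emph{Step 3: The other classes.} Work with power series in $q$ over the fraction field of $H^*_S(pt)$. The ring $QH^*_S(X)$ then has a basis of orthogonal idempotents $e_x$, $x\in X^S$, lifting the classical ones. They are permuted by $\tau$. Likewise $QH^*_S(X')$ has idempotents $e'_u$.

Rotating the $w$-line in Lemma \ref{trans} shows that $\kappa$ and $\tau^*\kappa$ act equally on the sector. The $\tau$-invariant classes act associatively, by \S3. So the sum of the $e_x$ over a nontrivial $\tau$-orbit acts as an idempotent. This idempotent vanishes at $q=0$, hence is zero. Thus $e_x$ acts by zero unless $\tau x=x$.

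For a $\tau$-fixed point $u$, the element $e_u$ acts as a projection of rank one commuting with $c_1(L)$. The weights $L_u$ are distinct, so it is the spectral projection for the eigenvalue with constant term $L_u$. Under $\iota$ this is multiplication by $e'_u$.

Define $\varphi$ by sending $e_u$ to $e'_u$, sending the other $e_x$ to zero, and rescaling $q$ as $\iota$ does. This is a ring homomorphism with the required property. It has no denominators, since $\varphi(\kappa)=\iota(\kappa\circ1)$.

\emph{Step 4: The Grassmannian.} For $Gr(p,2p)$ the system $\Phi'$ consists of the roots $\pm2\varepsilon_i$ and $2(\pm\varepsilon_i\pm\varepsilon_j)$. It has type $B_p$, with $c=1$ on short roots and $c=\frac12$ on long roots. Hence
\[
\iota(q^d\sigma^\tau_\xi)=2^{\ell(\xi)-|\xi|-(2p-2)d}\,q^d\sigma'_\xi .
\]
Compose with the automorphism that multiplies degree $j$ by $2^j$. This gives the stated $\iota$, with the usual identification of the tori.

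At $q=0$ the map $\varphi$ preserves restrictions to the points $u$. It involves only integral powers of $q$, and $\deg q=2p$. Hence $\varphi(c_j(\cU))=c_j(\cU)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} and of the Corollary]
Let $E$ and $E_\tau$ be the flat bundles with monodromies $(\gamma_j)$ and $(\tau_j)$. Both $E^\flat$ and $E_\tau$ are points of $\Bun_\tau$. This is the stack of torsors on $\PP^1$ under the automorphism group scheme of the flagged bundle $E_\tau$. That group scheme is a form of $G$ away from the marked points, and it is of Iwahori type at them.

Heinloth \cite[Thm.~2]{He} proved that the stack of torsors under a parahoric Bruhat-Tits group scheme is connected when the generic fiber is semisimple and simply connected. So Proposition \ref{flat} and (i) prove the theorem.

If $\Gamma\subset G$, the theorem shows that $\hat\sigma^\gamma_u\mapsto\sigma_u\otimes\gamma$ preserves the three-point series. Inserting $1$, we see that it preserves the pairing. It is therefore a ring isomorphism from the sum of the sectors to $QH^*(X)\otimes\C[\Gamma]$.

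The alcove point of an element of $G$ is unique, and centralizers are connected. So $h\in\Gamma$ takes $\hat\sigma^\gamma_u$ to $\hat\sigma^{h\gamma h^{-1}}_u$. Taking invariants gives the Corollary.
\end{proof}

\section{Examples/Final remarks}

\subsection{Two dualities of $Gr(2,4)$}
The symplectic duality ($a_1=a_2=0$) fixes a quadric threefold. The orthogonal duality ($a_1=a_2=\frac14$) fixes two disjoint conics. The table lists $\sigma_\Box\circ\sigma_\xi-c_\xi\sigma_\xi$ in these two sectors.
\[
\begin{array}{|c|c|c|c|}
\hline
\xi&c_\xi&\text{symplectic}&\text{orthogonal}\\\hline
\emptyset&0&\sigma_{(1)}&q^{1/2}\sigma_{(1)}\\\hline
(1)&2T_2&2\sigma_{(2)}&2\sigma_{(2)}\\\hline
(2)&2T_1&\sigma_{(2,1)}&q^{1/2}\sigma_{(2,1)}\\\hline
(2,1)&2T_1+2T_2&2q\,\sigma_\emptyset&2\sigma_\emptyset\\\hline
\end{array}
\]
In the last column $\sigma_{(1)}$ and $\sigma_{(2,1)}$ are the fundamental classes of the two conics. The terms in $q^{1/2}$ count the unique line joining a point of one conic to a point of the other. Non-equivariantly, $\sigma_\Box^4$ acts as $4q$ in both sectors. This agrees with the relation $\sigma_\Box^5=4q\sigma_\Box$ in $QH^*(Gr(2,4))$.

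\subsection{Diagonal groups}
Let $\Gamma$ be the $N$-torsion subgroup of $T$. By Theorem \ref{ring}, the $T$-equivariant orbifold quantum cohomology ring of $[Gr(p,m)/\Gamma]$ is
\[
QH^*_T(Gr(p,m))[Y_1,\dots,Y_m]\big/\bigl(Y_j^N-c_p(\cU^*\otimes\varepsilon_j)\bigr)_{1\leqslant j\leqslant m},
\]
where, as always, $q$ is inverted and its roots are adjoined.

\subsection{Final remarks}
1. \emph{Positivity.} For $\Gamma\subset SL_m$, every non-equivariant structure constant of the sum of the sectors is a single quantum Littlewood-Richardson coefficient. It is therefore counted by the puzzles of \cite{Bu}, and so are the equivariant coefficients in the Main Lemma.

2. \emph{Eigenvalue inequalities.} Curves in $[X/\Gamma]$ have nonnegative degree. For $\Gamma\subset G$, Theorem \ref{all} therefore gives $\sum A(u_j)\leqslant d$ whenever the ordinary invariant of degree $d$ is nonzero. These are the inequalities of \cite{AW,Be1,TW} in the case of finite monodromy. The slack in each inequality is the degree of the corresponding orbifold curves.

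3. \emph{What is not proved.} Products of two twisted sectors are computed equivariantly only for Grassmannians and linear $\Gamma$. In type $D_4$, triples with all $\tau_j\neq1$ are reduced to diagram automorphisms but are not evaluated. Invariants with more than three moving points are not treated, nor is quantum $K$-theory.

\end{document}
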